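# Proportional Division with Split Items and Arbitrary Additive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dividing items fairly among $n$ agents may require splitting $n-1$ of them. For identical valuations and fixed $n\ge 3$, Bismuth, Segal-Halevi and Shapira showed that one can decide in polynomial time whether $n-2$ split items suffice, and that every smaller bound is NP-hard. They asked what happens when the valuations differ. We answer this question for arbitrary additive valuations.

Our main result is a Hall-type characterization of the instances that have a proportional allocation with at most $n-2$ split items. For goods, it gives a polynomial-time algorithm for every fixed $n\ge3$. For chores, it gives a polynomial-time algorithm even when $n$ is part of the input.

We also show where tractability ends. For goods and unbounded $n$, the problem is strongly NP-complete. For every fixed $n\ge 3$, it becomes NP-complete under envy-freeness, under equitability, under any fixed unequal entitlements, and for makespan on unrelated machines.

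## 1 Introduction

Number partitioning is the special case of fair division in which all agents agree on the value of every item. Exact fairness often requires splitting some items. Joint ownership is costly, so one would like to know whether a given instance can be solved with fewer split items than the worst case demands.

The input consists of a set $N$ of $n$ agents, a set $M$ of $m$ items, and a matrix $V=(v_i(g))$ of non-negative rationals. A *bundle* is a vector $x\in[0,1]^M$, and $v_i(x)=\sum_g v_i(g)x_g$. We identify a set with its indicator vector. An *allocation* is a list of bundles $z_1,\dots,z_n$ that sum to $M$. An item is *whole* if one agent holds all of it, and *split* otherwise. As in [1], fixed parameters appear in square brackets and inputs in parentheses.

> **Prop-Goods**$[n,s](V)$: Is there an allocation with at most $s$ split items in which $v_i(z_i)\ge v_i(M)/n$ for all $i$?

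> **Prop-Chores**$[n,s](V)$: The same question, where $v_i$ is a cost and the requirement is $v_i(z_i)\le v_i(M)/n$.

Four related problems change only the requirement.

> **EF-Goods**$[n,s](V)$: $v_i(z_i)\ge v_i(z_j)$ for all $i,j$ (envy-freeness).
>
> **EQ-Goods**$[n,s](V)$: $v_i(z_i)=v_j(z_j)$ for all $i,j$ (equitability, defined as in [2] without normalizing the valuations).
>
> **WProp-Goods**$[n,s,\mathcal R](V)$: $v_i(z_i)\ge r_i\,v_i(M)/\sum_j r_j$ for all $i$, where $\mathcal R=(r_1,\dots,r_n)$ lists positive integer entitlements.
>
> **Makespan**$[n,s](V,\Theta)$: $v_i(z_i)\le\Theta$ for all $i$ (unrelated machines).

For $s\ge n-1$, proportional, envy-free and equitable allocations of goods always exist, as do proportional allocations of chores [2, 3]. For $s\le n-3$, these problems are NP-complete even with identical valuations [1]. For $n=2$ and $s=0$, they contain Partition. The remaining case is $s=n-2$ with $n\ge3$. Bismuth, Segal-Halevi and Shapira [1] solved it for identical valuations and fixed $n$, and left different valuations and unrelated machines as future directions.

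Two examples with $n=3$ and $s=1$ show what changes when the valuations differ.

(1) Three heirs divide two houses and two paintings. If all of them have the values $(5,5,1,1)$, each needs $4$. A whole house leaves only $7$ for the other two heirs, so both houses must be split. Suppose instead that the values are $(5,5,1,1)$, $(5,5,2,0)$ and $(5,5,0,2)$. The first heir can now take a house, while each of the others takes her favorite painting and half of the second house.

(2) Read the same three vectors as the costs of four tasks. No worker can take a whole task of cost $5$, so two tasks must be split despite the disagreement.

**Contribution.** We settle the case $s=n-2$ for all six problems; see Table 1. Together with the results above, this determines the complexity of the first four problems for every fixed pair $(n,s)$.

| Problem | Number of agents | Run-time complexity for $s=n-2$ |
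|---|---|---|
| Prop-Chores | Unbounded | **Polynomial** [Theorem 2] |
| Prop-Goods | Constant $n$ | **Polynomial** [Theorem 3] |
| Prop-Goods | Unbounded | Strongly NP-complete [Theorem 8] |
| EF-Goods | Constant $n$ | NP-complete [Theorem 4] |
| EQ-Goods | Constant $n$ | NP-complete [Theorem 5] |
| WProp-Goods, any non-constant $\mathcal R$ | Constant $n$ | NP-complete [Theorem 6] |
| Makespan | Constant $n$ | NP-complete [Theorem 7] |

*Table 1: Results for arbitrary additive valuations and $n\ge3$.*

Both algorithms rest on one characterization (Theorem 1). If at most $n-2$ items are split, then out of any $nk-1$ items, some agent must hold $k$ whole ones. We prove that this pigeonhole argument is the only obstacle to proportionality.

**Techniques.** We use no approximation scheme. We pass to the *average* of the normalized valuations and try to pack the items according to it. If this succeeds, an averaging inequality and a matching argument turn the packing into a proportional allocation for the true valuations. If it fails, we obtain one set of $nk-1$ items, and the answer depends only on whether $k$ of them can be given to a single agent. This is easy to test for chores. For goods, we test it by enumerating the dual solutions of a perturbed linear program.

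## 2 Related Work

**Bounded splitting in fair division:** The Adjusted Winner procedure [4] serves two agents and splits one item. Sandomirskiy and Segal-Halevi [3] minimize sharing for fixed $n$ under two further conditions: the valuations are non-degenerate, and the allocation is fractionally Pareto-optimal. We impose neither. The closest result to ours is by Bismuth, Bliznets and Segal-Halevi [2]. They solve Prop-Goods$[3,1]$ when each item has a price, each agent values it at that price or at zero, and all agents have the same total. To our knowledge, the general additive case was open even for three agents.

**Splitting in job scheduling:** The algorithms of [1] also handle unequal ratios and the min-max objective, that is, uniform machines. Theorems 6 and 7 show that neither feature extends to different valuations unless P = NP. Shchepin and Vakhania [5] prove hardness for the related model with $n-2$ preemptions.

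**Tools from earlier work:** Lemma 2 adapts Kuhn's lone-divider argument [6], and Lemma 5 uses the envy-free matchings of Aigner-Horev and Segal-Halevi [7]. The rotation step in Lemma 5 is familiar from fair division with subsidies [8]. The item exchanges in Lemma 4 are related to those in the structural lemma of [1]. Enumerating cells in a low-dimensional dual space, as in Lemma 6, follows Devanur and Kannan [9]; see also [3].

## 3 Proportional Division with Split Items

Throughout this section, $n\ge3$. Agent $i$ *accepts* a bundle $x$ if $v_i(x)\ge v_i(M)/n$ for goods, or $v_i(x)\le v_i(M)/n$ for chores. Otherwise she *rejects* it. These thresholds always refer to the original instance. A *solution* is an allocation with at most $n-2$ split items in which every agent accepts her bundle.

We use the following known rounding result, which holds for both goods and chores.

**Lemma 1** ([3, Lemma 2.5]). *Given an allocation of a set of items among $q$ agents, one can compute in polynomial time an allocation of that set which is at least as good for every agent and has at most $q-1$ split items.*

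If $v_i(M)=0$ for some $i$, a solution is immediate. For chores, agent $i$ takes everything. For goods, we divide $M$ equally among the other agents and apply Lemma 1. In all other instances we normalize so that $v_i(M)=n$, which makes every threshold equal to $1$. The *average valuation* is
$$\bar v:=\frac1n\sum_{i\in N}v_i,\qquad\text{so that }\bar v(M)=n .$$

**Observation 1.** *Suppose that $p<n$ bundles have been handed out and agent $i$ rejects each of them. Then she accepts a $1/(n-p)$ fraction of the remainder.*

Indeed, her value for the remainder is at least $n-p$ for goods and at most $n-p$ for chores.

### 3.1 Giving away a set of whole items

**Definition 1.** A set $T\subseteq M$ is *acceptable* if some agent accepts it. It is *removable* if $M\setminus T$ can be divided among some $n-1$ agents, with no limit on splitting, so that each of them accepts her bundle.

Removability can be tested with $n$ linear programs. The agent left out of the division need not accept $T$. The next lemma shows that this does not matter.

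**Lemma 2.** *If $T$ is acceptable and removable, then a solution exists and can be computed in polynomial time.*

*Proof.* Let $j$ be the agent left out, and let $y_i$, for $i\ne j$, be the accepted bundles that sum to $M\setminus T$. Let $H\neq\emptyset$ be the set of agents who accept $T$. Draw an arc $i\to i'$ whenever $i'\ne j$ and $i$ accepts $y_{i'}$. Let $S\supseteq H$ be the set of agents from which $H$ is reachable.

If $j\in S$, take a simple path from $j$ to $H$, possibly of length zero. The last agent on the path takes $T$, and every other agent on it takes the bundle of her successor. Agents off the path keep their bundles.

If $j\notin S$, give $T$ to one agent $h\in H$, and give $y_i$ to each $i\in S\setminus\{h\}$. The agents outside $S$ reject all these $|S|$ bundles. By Observation 1, they accept equal shares of the remainder.

In both cases everyone accepts her bundle, and one agent holds exactly $T$. Apply Lemma 1 to $M\setminus T$ and the other $n-1$ agents. ∎

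The following inequality connects the average valuation to the true ones.

**Lemma 3.** *For goods, every set $T$ with $\bar v(T)\le1$ is removable. For chores, every set $T$ with $\bar v(T)\ge1$ is removable.*

*Proof.* Put $t_i:=v_i(T)$. Suppose first that $t_i=n$ for some $i$. For goods, the other agents then value $T$ at $0$, and they divide $M\setminus T$ equally. For chores, agent $i$ takes $M\setminus T$ at no cost.

Now assume that all $t_i<n$. Agent $i$ values the fraction $\theta_i:=1/(n-t_i)$ of $M\setminus T$ at exactly $1$. For any agent $j$,
$$\sum_{i\ne j}\theta_i=\frac{n-1}{n}+\frac1n\sum_{i\ne j}\frac{t_i}{n-t_i}.$$
For goods, choose $j$ with the largest $t_j$. Since $\sum_i t_i\le n$,
$$\sum_{i\ne j}\frac{t_i}{n-t_i}\ \le\ \frac{\sum_{i\ne j}t_i}{n-t_j}\ \le\ 1,$$
so $\sum_{i\ne j}\theta_i\le1$. For chores, choose $j$ with the smallest $t_j$. Both inequalities are then reversed, so $\sum_{i\ne j}\theta_i\ge1$. In either case, divide $M\setminus T$ among the agents $i\ne j$ in proportion to $\theta_i$. ∎

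### 3.2 Structure of the average valuation

**Definition 2.** A *packing* is a list of disjoint sets $A_1,\dots,A_n$, with $\bar v(A_j)\le 1$ for all $j$, that leaves at most $n-2$ items uncovered. For an integer $k\ge1$, a *$k$-block* is a set of exactly $nk-1$ items. A $k$-block is *heavy* if each of its $k$-element subsets $T$ has $\bar v(T)>1$.

**Observation 2.** *If an allocation splits at most $n-2$ items and $B$ is a $k$-block, then some agent holds $k$ whole items of $B$.*

Indeed, at least $nk-1-(n-2)=n(k-1)+1$ items of $B$ are whole.

**Lemma 4.** *One can find in polynomial time either a packing or a heavy $k$-block for some $k$.*

*Proof.* Call $\bar v(g)$ the size of $g$. If $m\le n-2$, the empty sets form a packing. Otherwise, set aside a set $L$ of $n-2$ largest items, and let $x$ be the largest remaining size. Insert the remaining items into $n$ bins of capacity $1$, in non-increasing order of size.

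Suppose that the current item $g$, of size $y\le x$, fits in no bin. Then every bin has free space less than $y$. The total free space is at least $\bar v(L)+y\ge(n-2)x+y$. Hence every bin has free space greater than
$$(n-2)x+y-(n-1)y=(n-2)(x-y)\ \ge\ x-y. \tag{1}$$

Relabel the bins so that bin 1 has the fewest items, say $k-1$. If its largest item is larger than the smallest item in the other bins, swap these two items. All packed items have sizes in $[y,x]$, so by (1) the receiving bin does not overflow. If $g$ now fits in bin 1, insert it and proceed to the next item. Otherwise $g$ still fits in no bin, so (1) still holds and we repeat. An item that leaves bin 1 does not return while $g$ is processed, so there are at most $m$ swaps for $g$.

If every item is eventually inserted, we have a packing. Otherwise we reach a state in which bin 1 holds $k-1$ smallest packed items and $g$ does not fit in it. Let $B'$ consist of the packed items, $g$, and $L$. Then
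$$|B'|\ge n(k-1)+1+(n-2)=nk-1 .$$
The items of bin 1 together with $g$ are $k$ smallest items of $B'$, and their total size exceeds $1$. So any $nk-1$ items of $B'$ form a heavy $k$-block. ∎

Inequality (1) is the step that requires $n\ge3$.

For chores we need the following facts from [7, Corollary 1.4(b) and Theorem 1.6(a)]. A matching between agents and sets in a bipartite graph is *envy-free* if no unmatched agent is adjacent to a matched set. If the number of sets that have a neighbor is at least the number of agents, then a non-empty envy-free matching exists. It can be found in polynomial time.

**Lemma 5.** *Given a packing, one can compute a solution in polynomial time.*

*Proof.* Let $L$ be the set of uncovered items. Whenever $v_i(L)>0$, define
$$w_{ij}:=\frac{1-v_i(A_j)}{v_i(L)}.\qquad\text{Since } v_i(M)=n,\text{ we have }\sum_j w_{ij}=1 .$$

*Goods.* If some $A_j$ is acceptable, apply Lemma 3 and then Lemma 2. Otherwise $v_i(A_j)<1$ for all $i,j$. Then every $v_i(L)$ is positive, and so is every $w_{ij}$. The $n$ cyclic shifts $\pi$ of $N$ together use each pair $(i,j)$ once, so one of them satisfies $\sum_i w_{i\pi(i)}\le1$. Give $A_{\pi(i)}$ to agent $i$, and divide $L$ in proportion to $w_{i\pi(i)}$. Every agent gets value at least $1$, and only items of $L$ are split.

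*Chores.* Join each agent to the sets $A_j$ that she accepts. Every $A_j$ has a neighbor, because $\bar v(A_j)\le1$. Take a non-empty envy-free matching.

If it is not perfect, give the matched sets to their agents. By Observation 1, the unmatched agents accept equal shares of the remaining items. There are at most $n-1$ such agents, so Lemma 1 gives a solution.

Suppose now that the matching is perfect. If some agent has $v_i(L)=0$, she takes $L$ in addition to her set, and we are done. Otherwise the edges of the graph are exactly the pairs with $w_{ij}\ge0$. Compute a perfect matching of maximum $w$-weight in this graph, and relabel the sets so that agent $i$ is matched to $A_i$.

We claim that $\sum_j w_{jj}\ge1$. If not, then $\sum_j w_{ij}>\sum_j w_{jj}$ for every $i$. So every $i$ has some $j\ne i$ with $w_{ij}>w_{jj}\ge0$. The arcs $i\to j$ contain a cycle. Moving each agent on the cycle to the set of her successor gives a heavier perfect matching, a contradiction.

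Give $A_i$ to agent $i$, and divide $L$ in proportion to $w_{ii}$. Every agent has cost at most $1$, and only items of $L$ are split. ∎

The whole items of an equal partition for $\bar v$ with $n-2$ split items form a packing. So Lemma 5 has the following consequence: *whenever the average valuation can be divided equally with $n-2$ split items, the true instance has a solution.* Example (1) shows that the converse fails for goods.

### 3.3 The characterization

**Theorem 1.** *Let $n\ge3$.*

*(a) An instance with chores has a solution if and only if, for every $k$, every $k$-block contains an acceptable set of $k$ items.*

*(b) An instance with goods has a solution if and only if, for every $k$, every $k$-block contains a removable set of $k$ items.*

*Moreover, if $B$ is a heavy $k$-block, it suffices to check the condition for $B$. From a suitable subset of $B$, a solution can be computed in polynomial time.*

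*Proof.* Suppose that a solution exists, and let $B$ be a $k$-block. By Observation 2, some agent $j$ holds a set $T$ of $k$ whole items of $B$. For chores, $j$ accepts $T$. For goods, the other $n-1$ agents accept bundles drawn from $M\setminus T$, and the rest of $M\setminus T$ can be added to any of these bundles. So $T$ is removable.

For the converse, instances with some $v_i(M)=0$ were handled above. For the others, apply Lemma 4. A packing gives a solution by Lemma 5. It remains to consider a heavy $k$-block $B$ with a $k$-element subset $T$ as in the condition. By heaviness, $\bar v(T)>1$. For chores, $T$ is acceptable by assumption and removable by Lemma 3. For goods, $T$ is removable by assumption, and it is acceptable because $\bar v(T)>1$. In both cases, Lemma 2 gives a solution. ∎

### 3.4 Finding a removable set of goods

A block may have exponentially many subsets of size $k$. We show that for fixed $n$, only polynomially many need to be tested. Let $\|V\|$ denote the encoding length of the input.

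**Lemma 6.** *For goods, given a $k$-block $B$, one can find a removable $k$-element subset of $B$, or decide that none exists, in time $m^{O(n)}\operatorname{poly}(\|V\|)$.*

*Proof.* Try each choice of the agent $j$ to be left out, and put $U:=N\setminus\{j\}$. For this proof, scale all values to integers in $[0,Q]$, and number the agents $1,\dots,n$ and the items $1,\dots,m$. Define
$$K:=2+n!\,Q^n,\qquad c_{ig}:=i\cdot K^g .$$
For $\lambda\in\mathbb R^U$, say that $i\in U$ *wins* $g$ if $i$ maximizes $c_{ig}+\lambda_iv_i(g)$ over $U$. An item with two or more winners is *tied*. The *pattern* of $\lambda$ lists the winners of every item.

*Every $\lambda$ has at most $n-1$ tied items.* A tie between agents $a\ne b$ on item $g$ means that
$$\lambda_av_a(g)-\lambda_bv_b(g)=(b-a)K^g .$$
Suppose that $n$ distinct items are tied, and take one such equation for each. The left sides are $n$ linear forms in $n-1$ variables, with integer coefficients of absolute value at most $Q$. By Cramer's rule, some non-trivial integer combination of them vanishes, with multipliers of absolute value at most $(n-1)!\,Q^{n-1}$. The same combination of the right sides is a non-zero polynomial in $K$, with integer coefficients of absolute value at most $K-2$. Such a polynomial cannot vanish at $K$, a contradiction.

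*There are few patterns.* A pattern is determined by the signs of $h\le n^2m$ affine functions of $\lambda$. These functions have at most $(2h+1)^{n-1}$ sign vectors. We list them by adding one function at a time and testing each extension by linear programming. Since $m\ge n-1$, this takes $m^{O(n)}$ linear programs of polynomial size.

*Candidates.* Fix a pattern. Let $P$ be its set of tied items, and let $R_i$ be the set of items won by $i$ alone. These sets partition $M$. Choose a subset $P'\subseteq P\cap B$ and integers $0\le k_i\le|B\cap R_i|$ with $|P'|+\sum_{i\in U}k_i=k$. The corresponding *candidate* consists of $P'$ and, for each $i\in U$, the $k_i$ items of $B\cap R_i$ that $i$ values least. Each pattern has at most $2^{n}(m+1)^{n}$ candidates. We test all of them for removability.

*Correctness.* Suppose that a $k$-element set $T\subseteq B$ is removable with $j$ left out. Among the allocations $y$ of $M\setminus T$ to $U$ in which everyone accepts, choose one that maximizes $\sum_{i,g}c_{ig}y_{ig}$. Let $\lambda_i\ge 0$ be the optimal dual multiplier of agent $i$'s acceptance constraint. By complementary slackness, $y_{ig}>0$ only if $i$ wins $g$ at $\lambda$. So agent $i$ holds exactly $R_i\setminus T$, together with some shares of $P\setminus T$.

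Let $T'$ be the candidate for this pattern with $P'=T\cap P$ and $k_i=|T\cap R_i|$. Then $v_i(R_i\setminus T')\ge v_i(R_i\setminus T)$ for every $i\in U$. Giving each agent $R_i\setminus T'$ and her previous shares of $P\setminus T$ shows that $T'$ is removable. ∎

### 3.5 Complete algorithm

> **Algorithm 1** (Prop-Goods and Prop-Chores with $s=n-2$)
>
> 1. If some $v_i(M)=0$, return the immediate solution. Otherwise normalize and compute $\bar v$.
> 2. Run the procedure of Lemma 4. If it finds a packing, return the solution of Lemma 5.
> 3. Let $B$ be the heavy $k$-block that was found.
> 4. *Chores:* check whether some agent accepts the set $T$ of her $k$ cheapest items in $B$.
>    *Goods:* search for a removable $k$-element set $T\subseteq B$ by Lemma 6.
> 5. If $T$ was found, return the solution of Theorem 1. Otherwise return "no".

**Theorem 2.** *For chores, Algorithm 1 finds a proportional allocation with at most $n-2$ split items, or decides that none exists. It runs in polynomial time even when $n\ge3$ is part of the input.*

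*Proof.* An agent accepts some $k$-element subset of $B$ if and only if she accepts her cheapest one. Correctness therefore follows from Lemma 5 and Theorem 1(a). Every step is polynomial in $\|V\|$. ∎

**Theorem 3.** *For goods and $n\ge3$, Algorithm 1 finds a proportional allocation with at most $n-2$ split items, or decides that none exists, in time $m^{O(n)}\operatorname{poly}(\|V\|)$.*

*Proof.* Correctness follows from Lemma 5, Lemma 6 and Theorem 1(b). All steps other than Lemma 6 are polynomial in $\|V\|$. ∎

## 4 Hardness for Other Objectives

All six problems are in NP: once the owners of the whole items are guessed, the remaining conditions form a linear program. We reduce from Partition, equal-cardinality Partition and Subset Sum, which are NP-complete [10].

### 4.1 Envy-freeness

**Theorem 4.** *For every fixed $n\ge3$, EF-Goods$[n,n-2]$ is NP-complete, even if $n-1$ agents value every item at $1$.*

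*Proof.* After scaling and shifting, an instance of equal-cardinality Partition consists of integers $y_1,\dots,y_{2k}$ with sum $0$, where $k\ge2$. The question is whether some $k$ of them sum to $0$. Put $\Lambda:=1+\sum_t|y_t|$ and $C:=nk\Lambda$. Agents $1,\dots,n-1$ value every item at $1$. Agent $n$ has the following values:

- $2k-1$ *number* items, worth $C+y_1,\dots,C+y_{2k-1}$;
- one *special* item, worth $C+y_{2k}-(n-3)k\Lambda$;
- $(n-3)k$ *padding* items, each worth $C+\Lambda$;
- $k-1$ *large* items, each worth $kC/(k-1)$.

There are $nk-1$ items, all of positive value, and $v_n(M)=nkC$. The large items are strictly the most valuable to agent $n$. The *size* of a bundle is the total amount of items in it.

First, suppose that some $k$ numbers sum to $0$. By taking the complement if necessary, we may assume that they avoid $y_{2k}$. Give the corresponding items to agent 1, and give the large items to agent $n$. Put
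$$\theta:=\frac{k\Lambda}{(n-3)k\Lambda+\Lambda-y_{2k}},$$
so that $\theta>0$ and $(n-3)\theta<1$. Each of the agents $3,\dots,n-1$ takes $\theta$ of the special item, $k-1$ whole padding items, and $1-\theta$ of one more padding item, with no padding item used by two of them. Such a bundle has size $k$ and $v_n$-value $kC$. Agent 2 takes the rest, which therefore also has size $k$ and $v_n$-value $kC$. The allocation is envy-free, and it splits at most $1+(n-3)$ items.

Conversely, consider an envy-free allocation with at most $n-2$ split items. By Observation 2, some agent holds $k$ whole items. So agents $1,\dots,n-1$ all have size at least $k$, and agent $n$ has size at most $k-1$. Her value is thus at most $kC=v_n(M)/n$, and envy-freeness forces equality. Hence she holds exactly the large items, and every other bundle has size exactly $k$ and $v_n$-value exactly $kC$.

In particular, some $k$ whole items, none of them large, have $v_n$-value $kC$. For $n=3$, this gives $k$ numbers with sum $0$. For $n\ge4$, these items exclude the special item, since otherwise their value would be at most $kC+\sum_t|y_t|-k\Lambda+(k-1)\Lambda<kC$. They then exclude the padding items too, since otherwise their value would exceed $kC$. Again we obtain $k$ numbers with sum $0$. ∎

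### 4.2 Equitability

**Theorem 5.** *For every fixed $n\ge3$, EQ-Goods$[n,n-2]$ is NP-complete.*

*Proof.* Given positive integers $a_1,\dots,a_K$ with sum $\Sigma$, it is NP-hard to decide whether some $k$ of them sum to a given $\tau\le\Sigma$. By adding numbers larger than $\tau$, we may assume that $K\ge8n^2k$. Put $\xi:=1/(2K)$.

Create $K$ number items and $n-2$ extra items. Agents $3,\dots,n$ value every item at $1+\xi$. Agents 1 and 2 value the extra items at $0$, and they value number item $g$ at
$$v_1(g)=\frac1k,\qquad v_2(g)=\frac1{K-k}\left(1+\frac{\xi}{\Sigma}\Big(a_g-\frac{\Sigma-\tau}{K-k}\Big)\right).$$
A set of $K-k$ number items is worth $1$ to agent 2 exactly when its numbers sum to $\Sigma-\tau$.

If the required $k$ numbers exist, give their items to agent 1 and the other number items to agent 2. Each remaining agent takes $1/(1+\xi)$ of her own extra item, and agent 1 takes the leftovers. Everyone gets value $1$, and $n-2$ items are split.

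Conversely, suppose that everyone gets value $t$ and at most $n-2$ items are split. Let $\mu_1$ and $\mu_2$ be the amounts of number items held by agents 1 and 2. Then
$$\mu_1=kt,\qquad \frac{(K-k)t}{1+\xi}\le\mu_2\le\frac{(K-k)t}{1-\xi}.$$
Since $\mu_1+\mu_2\le K$, we get $t<1+\xi$. So agents $3,\dots,n$ hold only parts of split items, in total amount $(n-2)t/(1+\xi)<n$. It follows that $K-n\le\mu_1+\mu_2\le Kt/(1-\xi)$, and therefore
$$\frac{t}{1+\xi}\ge 1-\frac{n+1}{K}.$$
The amount of split items left for agents 1 and 2 is thus at most $(n-2)(n+1)/K<1/8$.

Now $\mu_1=kt>k-1/2$, so agent 1 holds at least $k$ whole number items, and $t\ge1$. Then $\mu_2>K-k-1/2$, so agent 2 holds at least $K-k$ whole number items. Both counts must be exact. Hence $t=1$, and the numbers held by agent 1 sum to $\tau$. ∎

### 4.3 Unequal entitlements

By Theorem 3, equal entitlements are tractable. No other entitlement vector is, unless P = NP.

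**Theorem 6.** *For every fixed $n\ge3$ and every fixed $\mathcal R$ whose entries are not all equal, WProp-Goods$[n,n-2,\mathcal R]$ is NP-complete.*

*Proof.* Put $R:=\sum_ir_i$, $r:=\min_ir_i$, $C:=\{i:r_i=r\}$ and $\epsilon:=1/(R-r-1)$. Take a Subset Sum instance with positive numbers, and scale it by a factor $\delta>0$ to be chosen below. Denote the scaled numbers by $a_t$ and the scaled target by $\tau$. We create the following items, each with a *base price* $p$.

- A set $T$ of $r$ items of base price $1$. Everyone values them at $1$, except that one of them is worth $1+\beta$ to the agents in $C$ and $1+\beta'$ to the others.
- $R-r-1$ items of base price $1+\epsilon$, worth $1+\epsilon$ to everyone.
- For each $j\in C$, a set $S_j$ with one *small* item of base price $0$ for each number $a_t$. This item is worth $2a_t$ to $j$ and $a_t$ to everyone else.

Call the $R-1$ items of the first two kinds *big*. Note that $p(M)=R$.

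Write $b_i:=r_iv_i(M)/R$. For $j\in C$ and $g\notin T$, write $\pi_j(g):=\max_{i\ne j}v_i(g)$. Choose $\beta$ and $\beta'$ so that, for $j\in C$,
$$b_j=v_j(T)+2\tau,\qquad \sum_{i\ne j}b_i=\pi_j(M\setminus T)-\tau. \tag{2}$$
By symmetry, these linear equations do not depend on $j$. The first determines $\beta$. The second then determines $\beta'$, because $C\ne N$. When $\delta=0$, both hold with $\beta=\beta'=0$, so $\beta$ and $\beta'$ are proportional to $\delta$. We can therefore choose $\delta$, of polynomial encoding length, so that $\sum_g|v_i(g)-p(g)|\le\xi:=\epsilon/(2n)$ for all $i$.

First, suppose that some subset sums to $\tau$. Fix $j\in C$, and give her $T$ and the corresponding items of $S_j$. She gets exactly $b_j$. Give each other $i\in C$ her set $S_i$, which is worth at most $\xi<b_i$ to her. All agents other than $j$ value the remaining items according to $\pi_j$. By (2), these items can be divided so that each such agent $i$ reaches exactly $b_i$. Now apply Lemma 1 to these $n-1$ agents.

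Conversely, let $z$ be a feasible allocation with at most $n-2$ split items. Every agent has $p(z_i)\ge r_i-2\xi$. Since $p(M)=R$, every agent also has $p(z_i)<r_i+\epsilon$. So agent $i$ holds at most $r_i-1$ whole big items, unless $i\in C$ and her whole big items are exactly $T$.

At least $R-n+1=\sum_i(r_i-1)+1$ big items are whole. Hence some $j\in C$ holds $T$, and exactly $n-2$ big items are split. In particular, all small items are whole. Put $x:=z_j-T$. By (2), $v_j(x)\ge2\tau$ and $\pi_j(x)\le\tau$. On $M\setminus T$ we have $v_j(g)\le2\pi_j(g)$, with equality only on $S_j$. So $x$ is a subset of $S_j$ whose numbers sum to $\tau$. ∎

### 4.4 Unrelated machines

**Theorem 7.** *For every fixed $n\ge3$, Makespan$[n,n-2]$ is NP-complete.*

*Proof.* Take a Partition instance with positive integers $a_t$ of sum $2\tau$, and put $\Theta:=\tau+n-2$. Number job $t$ takes time $a_t$ on machines 1 and 2. One further job takes time $n-2$ on machine 2. For each $i\ge3$, job $J_i$ takes time $2$ on machine 1 and time $2\Theta$ on machine $i$. All other processing times are $3\Theta^2$.

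Given an equal partition, put its two parts on machines 1 and 2, put the further job on machine 2, and halve each $J_i$ between machines 1 and $i$. Every load is $\Theta$.

Conversely, take a schedule with makespan at most $\Theta$ and at most $n-2$ split jobs. Weight the loads of machines 1 and 2 by $1$, and the other loads by $1/\Theta$. The weighted total is at most $2\Theta+n-2$. The three kinds of jobs contribute at least $a_t$, $n-2$ and $2$ respectively, with equality only if they run on their listed machines. These lower bounds also sum to $2\Theta+n-2$. So all loads equal $\Theta$, and only listed machines are used. Each machine $i\ge3$ therefore processes exactly half of $J_i$. All number jobs are then whole, and those on machine 2 sum to $\tau$. ∎

## 5 Strong Hardness Proof

In this section, $n$ is part of the input. We show that Theorem 2 has no analogue for goods unless P = NP.

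**Theorem 8.** *When $n$ is part of the input, deciding whether goods have a proportional allocation with at most $n-2$ split items is strongly NP-complete. This holds even if the valuations take only two distinct values.*

*Proof.* We reduce from Vertex Cover [10]. Let $(X,E)$ be a graph, let $2\le k\le|X|$, and put $W:=|X|-k$.

There is one agent for each vertex, one for each edge, and an additional agent $0$. Every agent other than $0$ has $k$ *private* items, and there are $k-1$ *common* items. Thus $m=nk-1$. The agents *like* the following items:

- agent $0$ likes all items;
- an edge likes its own private items;
- a vertex likes its own private items, those of its incident edges, and the common items.

Let $\nu_i$ be the number of items that $i$ does not like. For $i\ne0$, we have $\nu_i\ge k(|X|-1)\ge W+2$. Put $Z:=\sum_i\nu_i$ and $\eta:=1/(Z-W-1)$. Since $Z\ge2(W+2)$, we have $0<\eta(W+1)<1$.

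Each agent values the items she likes at $1$, and all other items at $1-\eta$. After scaling by $1/\eta$, these values are integers of magnitude at most $nm$. The threshold of agent $i$ is $k-d_i$, where $d_i:=(1+\eta\nu_i)/n$. Write $d(Y):=\sum_{i\in Y}d_i$ and $D:=d(N\setminus\{0\})$. By the choice of $\eta$,
$$D-1=\frac{\eta(W+1)}{n}<\frac1n . \tag{3}$$

First, let $O$ be a vertex cover of size $k$. Agent $0$ takes one private item of each vertex in $O$. Each vertex in $O$ keeps its other $k-1$ private items. Each edge and each vertex outside $O$ keeps an amount $k-d_i$ of its private items. Each edge $e$ passes its surplus $d_e$ to an endpoint in $O$.

No vertex $u\in O$ has exceeded its threshold so far. Indeed, by (3), $d_u+\sum_{e\ni u}d_e\le D-1/n<1$, because some other vertex contributes at least $1/n$ to $D$. The vertices of $O$ still need, in total,
$$k-d(O)-d(E)=k-D+d(X\setminus O).$$
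All of them value the remaining items identically, at a total of $k-1+(1-\eta)\,d(X\setminus O)$. This suffices if $\eta\,d(X\setminus O)\le D-1$. By (3), that condition is equivalent to $\sum_{u\in X\setminus O}\nu_u\le Z-W-1$. It holds because any vertex $u\in O$ has $\nu_u\ge W+2$. So a proportional allocation exists in which agent $0$ holds only whole items. Apply Lemma 1 to the other $n-1$ agents.

Conversely, suppose that a solution $z$ exists. By Observation 2, some agent $j$ holds a set $T$ of $k$ whole items. The other agents get total value at most $m-k=(n-1)k-1$. If $j\ne0$, this requires $D-d_j+d_0\ge1$. By (3), that means $\nu_j\le W+1$, which is false. Hence $j=0$.

Let $O$ be the set of agents that have a private item in $T$, so that $|O|\le k$. Let $Y$ consist of the vertices outside $O$, together with the edges outside $O$ that have no endpoint in $O$. The $k|Y|$ private items of the agents in $Y$ lie outside $T$. Apart from agent $0$, only agents in $Y$ like them.

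Give weight $1-\eta$ to the agents in $Y$, and weight $1$ to the other agents $i\ne0$. Each of those $k|Y|$ items contributes at most $1-\eta$ to the weighted sum of the values $v_i(z_i)$, $i\ne0$. Every other item outside $T$ contributes at most $1$. Therefore
$$(n-1)k-D-\eta k|Y|+\eta\,d(Y)\ \le\ (n-1)k-1-\eta k|Y| .$$
By (3), this gives $d(Y)\le(W+1)/n$. Since $d_i>1/n$ for all $i\ne0$, we get $|Y|\le W=|X|-k$.

On the other hand, $Y$ contains $|X|-|O\cap X|\ge|X|-k$ vertices. So $O$ consists of exactly $k$ vertices, and $Y$ contains no edge. Thus $O$ is a vertex cover. ∎

## 6 Conclusion and Future Directions

The tractability of $n-2$ split items, found in [1] for identical valuations, extends to arbitrary additive valuations under proportionality. The reason is a counting condition, and the average valuation identifies the one set of items on which it must be checked. For goods, tractability is lost under envy-freeness, equitability, unequal entitlements, or an unbounded number of agents. It is also lost on unrelated machines.

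Several questions remain open. We do not know whether the problem for goods is fixed-parameter tractable in $n$. Lemma 3 uses non-negative values, so our algorithms do not cover mixtures of goods and chores. We have not treated envy-freeness or equitability for chores, or equitability when all agents have the same total value. Finally, it would be interesting to determine how well the minimum number of split items can be approximated when it is below $n-2$.
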